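# Recognizing All-Pairs Max-Flow Matrices Is Hard for Directed Graphs and for Vertex Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the inverse of the All-Pairs Max-Flow problem: given an $N\times N$ matrix, decide whether it lists the maximum-flow values between all pairs of nodes of some network. For undirected networks with edge capacities, Gomory and Hu (1961) showed that a triangle inequality is necessary and sufficient. The directed question dates from the same years, but to our knowledge neither a polynomial-time test nor a hardness result has been found.

We prove that the directed problem is strongly NP-complete, and that it stays hard under a generous relaxation. It is NP-hard to distinguish matrices realized exactly by an $N$-node network from matrices that no network realizes within a factor $N^{1/10}$, even with arbitrarily many extra nodes. The main tool is a lemma that turns auxiliary nodes into ordinary nodes whose rows and columns reveal nothing about how they are wired. We also prove that recognizing the vertex-connectivity matrices of undirected graphs is NP-complete. Thus, unless $\mathsf{NP}=\mathsf{coNP}$, the Gomory–Hu characterization has no efficiently verifiable analogue in either setting.

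## 1 Introduction

A *network* $G$ is a finite set of nodes with a real capacity $c(x,y)\ge 0$ for every ordered pair of distinct nodes. Pairs of positive capacity are called *arcs*. The maximum-flow value $\lambda_G(x,y)$ equals the minimum capacity leaving a set that contains $x$ but not $y$. These values form the *flow matrix* of $G$, classically called its terminal capacity matrix. Diagonal entries are ignored throughout.

Computing this matrix from the network takes polynomial time. The opposite direction is a basic task in network synthesis, where the matrix is a specification and one seeks a network that meets it exactly.

> *Which matrices are flow matrices, and can they be recognized efficiently?*

For undirected networks the answer is classical. A cut separating $x$ from $z$ also separates $x$ from $y$ or $y$ from $z$. Hence every flow matrix $M$ satisfies

$$M(x,z)\ \ge\ \min\{M(x,y),\,M(y,z)\}. \tag{1}$$

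Following work of Mayeda [May60] and Chien [Chi60], Gomory and Hu [GH61] proved that every symmetric nonnegative matrix satisfying (1) is the flow matrix of an undirected network, and indeed of a tree.

For directed networks, (1) is still necessary but is no longer sufficient. The realization problem for these "oriented communication nets" was studied by Tang and Chien [TC61], Mayeda [May62] and Jelinek [Jel63]; see also the book of Frank and Frisch [FF71]. This line of work gave necessary conditions and synthesis procedures for special cases. We know of no polynomial-time test for general matrices, and of no hardness result.

The same question arises for vertex connectivity, where an entry is the maximum number of internally disjoint paths between two vertices of an undirected graph. Trees cannot represent the minimum cuts for either arc directions or node capacities [Ben95, HL07], so the argument of Gomory and Hu does not apply. See [HS22] for connectivity matrices, and [BCPR18] for a survey of graph realization problems.

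### 1.1 The Challenge of Hiding a Witness

A hardness reduction must write down all $N(N-1)$ flow values of a network that encodes a witness, without knowing the witness. The difficulty is that these values say a great deal about the network.

For example, suppose the positive entries of $M$ form an acyclic relation, with topological order $1,\dots,N$. A flow from $i$ to $j$ then uses only nodes between them. So $c(i,j)$ must equal $M(i,j)$ minus the value attainable with the other arcs in that interval. Processing the pairs by increasing $j-i$ determines the only candidate network, and the problem is solved in polynomial time.

It is much easier to encode a witness if the network may have *auxiliary nodes*, which have no row or column in the matrix. Our main step is to remove this privilege. We replace every auxiliary node by many copies, so that each copy has small capacity compared with the flows of interest. We then attach all nodes to one common bottleneck arc. The bottleneck has enough capacity to saturate any single copy, so all entries involving copies become equal. Yet it adds only its own small capacity to the flow between two original nodes.

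### 1.2 Our Results

A matrix $M$ indexed by $V$ is *realizable* if it is the flow matrix of a network whose node set is exactly $V$.

**Theorem 1.1.** *Deciding whether a nonnegative integer matrix is realizable is NP-complete. It remains NP-hard for matrices with at most six distinct entries, all polynomially bounded.*

One might hope to do better by allowing approximation or extra nodes. For $\rho\ge1$, say that $G$ *$\rho$-realizes* $M$ if the node set of $G$ contains $V$ and

$$M(x,y)\ \le\ \lambda_G(x,y)\ \le\ \rho\, M(x,y)\qquad\text{for all distinct }x,y\in V.$$

Our main result rules out both relaxations together.

**Theorem 1.2.** *Given an $N\times N$ matrix $M$ of polynomially bounded positive integers with at most six distinct entries, it is NP-hard to distinguish between the following cases.*

- *Yes: $M$ is the flow matrix of an $N$-node network with integer capacities.*
- *No: no network, with any number of nodes and any real capacities, $N^{1/10}$-realizes $M$.*

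A polynomial factor is the right scale. If $M$ satisfies (1), then the network with capacities $c=M$ is an $(N^2/4)$-realization. Indeed, for a pair $x,y$, take $S=\{x\}\cup\{v: M(x,v)>M(x,y)\}$. At most $N^2/4$ arcs leave $S$, and by (1) each has capacity at most $M(x,y)$.

Our second result concerns simple undirected graphs. Let $\kappa_G(x,y)$ be the maximum number of internally disjoint $x$–$y$ paths, where the edge $xy$, if present, counts as a path.

**Theorem 1.3.** *Given a symmetric integer matrix $M$ indexed by $V$, it is NP-complete to decide whether $M=\kappa_G$ for some simple undirected graph $G$ on $V$.*

Consequently, unless $\mathsf{NP}=\mathsf{coNP}$, in neither setting does every non-realizable matrix have a short, efficiently checkable obstruction such as a violated triangle inequality.

**Earlier techniques.** Two ingredients of Section 3 are known. The passage from coloring to covering by complete bipartite graphs, with repeated vertices to absorb the overhead, follows the reductions of Simon [Sim90], Gruber and Holzer [GrH07], and Chalermsook et al. [CHHK14]. Scaling up the intended routes so that all unintended routes together become negligible is a device used by Abboud, Krauthgamer and Trabelsi [AKT20] in lower bounds for computing all-pairs flows.

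**Roadmap.** Section 2 shows how to hide auxiliary nodes. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3. Section 5 lists open problems.

## 2 Hiding Auxiliary Nodes

The *in-capacity* and *out-capacity* of a node are the total capacities of the arcs entering and leaving it.

Let $M_0$ be a nonnegative integer matrix indexed by a set $T$ of *terminals*, and let $q,\Delta,C,L$ be positive integers. We define a larger matrix $M$ from these data alone.

**The padded matrix.** Let $X$ be a set of $qL$ new indices, and let $a,b$ be two more. Put

$$D=2\Delta,\qquad K_v=\begin{cases}LC+D & v\in T,\\ D& v\in X.\end{cases}$$

The matrix $M$ is indexed by $V=T\cup X\cup\{a,b\}$, and its entries are:

1. $M(x,y)=L\cdot M_0(x,y)+D$ for distinct $x,y\in T$;
2. $M(v,a)=M(b,v)=K_v$ for $v\in T\cup X$;
3. $M(b,a)=\sum_{v\in T\cup X}K_v$;
4. $M(x,y)=D$ for every remaining pair.

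**Lemma 2.1.** *Suppose that a network $H$ with integer capacities has the following properties.*

- *Its nodes are $T$ and exactly $q$ auxiliary nodes, and $\lambda_H(x,y)=M_0(x,y)$ for all distinct $x,y\in T$.*
- *Every auxiliary node has in-capacity and out-capacity at most $\Delta$.*
- *Its total capacity is at most $C$.*

*Then $M$ is the flow matrix of a network on $V$ with integer capacities.*

*Proof.* Take $L$ copies of $H$, identify the copies of each terminal, and add up the capacities of parallel arcs. Call the result $G_0$, and name its $qL$ auxiliary nodes by the elements of $X$. A cut of $G_0$ induces a cut in each copy, and any cut of $H$ can be repeated in all copies. Therefore

$$\lambda_{G_0}(x,y)=L\cdot M_0(x,y)\qquad\text{for distinct } x,y\in T. \tag{2}$$

Write $\mathrm{in}(v)$ and $\mathrm{out}(v)$ for the in-capacity and out-capacity of $v$ in $G_0$. The hypotheses give

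$$\mathrm{in}(v)+\mathrm{out}(v)\le K_v\quad(v\in X),\qquad \mathrm{in}(v)+\mathrm{out}(v)\le K_v-D\quad(v\in T). \tag{3}$$

Add the nodes $a,b$ and the following arcs:

- $v\to a$ of capacity $K_v-\mathrm{out}(v)$, for every $v\in T\cup X$;
- $b\to v$ of capacity $K_v-\mathrm{in}(v)$, for every $v\in T\cup X$;
- the bottleneck $a\to b$, of capacity $D$.

At this point the maximum flow from $b$ to $a$ is an integer, and it is at most $\sum_v K_v=M(b,a)$. Add an arc $b\to a$ whose capacity is the difference, and call the final network $G$. Item 3 now holds.

In $G$, every $v\in T\cup X$ has in-capacity and out-capacity exactly $K_v$. Moreover, the bottleneck is the only arc leaving $a$ and the only arc entering $b$. We check the other three items.

*Item 2.* The out-capacity of $v$ gives $\lambda_G(v,a)\le K_v$. For the matching flow, send $K_v-\mathrm{out}(v)$ units directly to $a$. In addition, for each arc $v\to y$ of $G_0$, send $c(v,y)$ units along $v\to y\to a$. This is feasible, because (3) gives

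$$c(v,y)\le \mathrm{in}(y)\le K_y-\mathrm{out}(y).$$

So $\lambda_G(v,a)=K_v$. The same argument with all arcs reversed gives $\lambda_G(b,v)=K_v$.

*Item 4.* By item 2 and the bottleneck, every node other than $a$ can send $D$ units to $a$, the node $a$ can send $D$ units to $b$, and $b$ can send $D$ units to every other node. By (1), all flow values in $G$ are at least $D$. Every pair in item 4 has its source in $X\cup\{a\}$ or its sink in $X\cup\{b\}$. Such a source has out-capacity $D$, and such a sink has in-capacity $D$. So the value is exactly $D$.

*Item 1.* Let $x,y\in T$, and let $S$ be the source side of a minimum $x$–$y$ cut in $G_0$. The only new arc leaving $S\cup\{a\}$ is the bottleneck. By (2), this gives $\lambda_G(x,y)\le L\cdot M_0(x,y)+D$. Conversely, by (3) the path $x\to a\to b\to y$ can carry $D$ units, and it uses no arc of $G_0$. Adding it to a maximum flow of $G_0$ attains the bound. ∎

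## 3 Hardness for Directed Networks

We reduce from graph coloring. Let $\chi(\Gamma)$ be the chromatic number of a graph $\Gamma$. Its fractional chromatic number $\chi_f(\Gamma)$ is the least total weight that can be placed on independent sets so that every vertex receives weight at least $1$. We use two known results.

**Theorem 3.1** (Zuckerman [Zuc07], building on Feige and Kilian [FK98]). *For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs with $\chi\le n^{\varepsilon}$ from those with $\chi\ge n^{1-\varepsilon}$.*

**Theorem 3.2** (Lovász [Lov75]). *Every $n$-vertex graph satisfies $\chi\le(1+\ln n)\,\chi_f$.*

The reduction is summarized in the next lemma.

**Lemma 3.3.** *Given a graph $\Gamma$ on $n\ge2$ vertices and an integer $1\le k\le n$, one can construct in polynomial time a matrix $M$ of order $N\le 30n^9$. Its entries are positive integers bounded by a polynomial in $n$, at most six of them are distinct, and the following hold.*

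1. *If $\chi(\Gamma)\le k$, then $M$ is the flow matrix of an $N$-node network with integer capacities.*
2. *If some network $\rho$-realizes $M$ with $1\le\rho\le n$, then $\chi_f(\Gamma)\le 2\rho(k+2)$.*

*Proof.* We first define a matrix $M_0$ that is meant to be realized with auxiliary nodes, and then pad it as in Section 2.

**An intermediate matrix.** The terminals are $T=\{s,t\}\cup U\cup W$, where

$$U=\{u_{v,i}: v\in V(\Gamma),\ i\in[n]\},\qquad W=\{w_{v,i}: v\in V(\Gamma),\ i\in[n]\}.$$

Call $u_{v,i}$ and $w_{v',j}$ *compatible* if either $(v,i)=(v',j)$, or $v$ and $v'$ are distinct and nonadjacent in $\Gamma$. Put $h=n(k+1)$, so that $h\le 2n^2$. For $u\in U$ and $w\in W$, define

$$
\begin{aligned}
M_0(s,u)&=M_0(w,t)=3n^3, & M_0(s,w)&=M_0(u,t)=1,\\
M_0(u,w)&=1\ \text{ if $u,w$ are compatible}, & M_0(s,t)&=h.
\end{aligned}
$$

All other entries of $M_0$ are $0$.

**The final matrix.** Let $M$ be the padded matrix of Section 2 with parameters

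$$q=2n^2+2h,\qquad \Delta=n^2,\qquad C=8n^5,\qquad L=4n^7.$$

Thus $D=2n^2$. Since $q\le 6n^2$, the order of $M$ is $N=2n^2+4+qL\le30n^9$. Its entries take only the values

$$D,\quad L+D,\quad Lh+D,\quad 3n^3L+D,\quad LC+D,\quad M(b,a),$$

and all of them are polynomially bounded.

**Claim 3.4.** *If $\chi(\Gamma)\le k$, then some network $H$ satisfies the hypotheses of Lemma 2.1.*

*Proof.* A *rectangle* is a pair $(A,B)$ with $A\subseteq U$ and $B\subseteq W$, in which every member of $A$ is compatible with every member of $B$. Empty sides are allowed. Fix a proper coloring with $k$ classes, some possibly empty, and take the following $h$ rectangles.

- For each vertex $v$, take $A=\{u_{v,i}:i\in[n]\}$, and let $B$ consist of all $w_{v',j}$ such that $v'\ne v$ and $v'$ is nonadjacent to $v$.
- For each $i\in[n]$ and each color class $I$, take $A=\{u_{v,i}:v\in I\}$ and $B=\{w_{v,i}:v\in I\}$.

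Every compatible pair lies in one of these rectangles.

The network $H$ has an auxiliary node $\hat x$ for each $x\in U\cup W$, and two auxiliary nodes $R^-,R^+$ for each rectangle $R$. These are $q$ nodes in total. Its arcs are as follows.

- For $u\in U$ and $w\in W$, there are arcs $s\to u$ and $w\to t$ of capacity $3n^3$.
- For $u\in U$ and $w\in W$, there are arcs $u\to\hat u$ and $\hat w\to w$ of capacity $1$.
- For each rectangle $R=(A,B)$, there are arcs of capacity $1$ from $\hat u$ to $R^-$ for all $u\in A$, from $R^-$ to $R^+$, and from $R^+$ to $\hat w$ for all $w\in B$.

The $h$ arcs $R^-\to R^+$ separate $s$ from $t$, so the $s$–$t$ flow value so far is an integer that is at most $h$. Add an arc $s\to t$ that raises it to exactly $h$. No arc enters $s$ or leaves $t$, so this changes no other flow value.

Each $u\in U$ has out-capacity $1$, and each $w\in W$ has in-capacity $1$. There is a path from $u$ to $w$ exactly when they are compatible. Every terminal of $U\cup W$ belongs to a compatible pair, so $\lambda_H(s,w)=\lambda_H(u,t)=1$. The arc $s\to u$ is the only arc entering $u$, and $w\to t$ is the only arc leaving $w$, so these pairs have value $3n^3$. No other ordered pair of terminals is joined by a path. Hence $\lambda_H$ agrees with $M_0$ on $T$.

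Each $u$ lies in two rectangles, each $w$ lies in at most $n$, and each side of a rectangle has at most $n^2$ members. So auxiliary nodes have in-capacity and out-capacity at most $n^2$. The total capacity is at most

$$6n^5+4n^2+n^3+2h\le 8n^5. \qquad ∎$$

Claim 3.4 and Lemma 2.1 prove item 1. For item 2, we show that a small $s$–$t$ cut encodes a fractional coloring.

**Claim 3.5.** *If $G$ $\rho$-realizes $M$ with $1\le\rho\le n$, then $\chi_f(\Gamma)\le2\rho(k+2)$.*

*Proof.* Let $S$ be the source side of a minimum $s$–$t$ cut of $G$, and let $c(S)$ be its capacity. Then

$$c(S)\ \le\ \rho(Lh+D)\ \le\ 2n^3L+2n^3\ <\ 3n^3L. \tag{4}$$

Since $\lambda_G(s,u)\ge 3n^3L$ for every $u\in U$, we have $U\subseteq S$. Since $\lambda_G(w,t)\ge3n^3L$ for every $w\in W$, we have $W\cap S=\emptyset$.

Next we remove all flow between incompatible pairs. There are at most $n^4$ such pairs $(u,w)$, and each has $\lambda_G(u,w)\le\rho D\le 2n^3$. Choose a minimum cut for each of them, and delete all arcs of these cuts to obtain a network $G'$. The deleted capacity is at most $2n^7=L/2$. Thus $G'$ has no path from $u$ to $w$ when they are incompatible, whereas

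$$\lambda_{G'}(u_{v,i},w_{v,i})\ \ge\ L/2\qquad\text{for all }v,i. \tag{5}$$

For an arc $e=(x,y)$ of $G'$ leaving $S$, let $J_e$ be the set of pairs $(v,i)$ such that, in $G'$, the node $u_{v,i}$ can reach $x$ and the node $y$ can reach $w_{v,i}$. Paths of length zero are allowed.

Suppose $(v,i)$ and $(v',j)$ are distinct members of $J_e$. Then $u_{v,i}$ can reach $w_{v',j}$ through $e$, so these terminals are compatible. Hence $v$ and $v'$ are distinct and nonadjacent. It follows that

$$I_e=\{v: (v,i)\in J_e\text{ for some }i\}$$

is an independent set of $\Gamma$, and that each $v\in I_e$ occurs in exactly one pair of $J_e$.

Every path in $G'$ from $u_{v,i}$ to $w_{v,i}$ leaves $S$, and it does so through an arc $e$ with $(v,i)\in J_e$. By (5), the arcs with $(v,i)\in J_e$ have total capacity at least $L/2$. Summing over $i\in[n]$ gives

$$\sum_{e:\ v\in I_e}c(e)\ \ge\ \frac{nL}{2}\qquad\text{for every }v\in V(\Gamma).$$

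Giving each $I_e$ the weight $2c(e)/(nL)$ therefore yields a fractional coloring. Using (4), $h=n(k+1)$ and $D\le nL$, its total weight is at most

$$\frac{2c(S)}{nL}\ \le\ \frac{2\rho(Lh+D)}{nL}\ \le\ 2\rho(k+2). \qquad ∎$$

This completes the proof of Lemma 3.3. ∎

**Proof of Theorem 1.2.** Apply Theorem 3.1 with $\varepsilon=1/30$. We may assume that $n$ exceeds a suitable absolute constant, since smaller instances can be solved directly. Construct $M$ by Lemma 3.3 with $k=\lfloor n^{1/30}\rfloor$. If $\chi(\Gamma)\le n^{1/30}$, item 1 gives the Yes case.

Now let $\chi(\Gamma)\ge n^{29/30}$, and suppose that some network $\rho$-realizes $M$ with $\rho=N^{1/10}$. We have $\rho\le 2n^{9/10}\le n$. By Theorem 3.2 and item 2,

$$\frac{n^{29/30}}{1+\ln n}\ \le\ \chi_f(\Gamma)\ \le\ 2\rho(k+2)\ \le\ 12\,n^{28/30}.$$

This is false for large $n$, so we are in the No case. ∎

**Proof of Theorem 1.1.** Hardness follows from Theorem 1.2. For membership in NP, guess for each ordered pair $x,y$ a set $S_{xy}$ that contains $x$ but not $y$. Then test a polynomial-size linear program. Its variables are the capacities and a separate flow for each pair. It requires the flow for $x,y$ to respect the capacities and have value $M(x,y)$, and the capacity leaving $S_{xy}$ to be at most $M(x,y)$. By the max-flow min-cut theorem, this program is feasible for some guess exactly when $M$ is realizable. ∎

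## 4 Hardness for Vertex Connectivity

Here the witness is hidden in vertices of low degree. Each has connectivity $5$ to every other vertex, whatever its neighbors are. The high-degree vertices see only how many neighbors they share. We reduce from the following problem.

**Theorem 4.1** (Holyer [Hol81]). *Deciding whether the edges of a simple graph can be partitioned into triangles is NP-complete.*

We use Menger's theorem in this form: $\kappa_G(x,y)$ is the minimum size of a set whose deletion separates $x$ from $y$, where the set may contain the edge $xy$ and vertices other than $x,y$.

**Lemma 4.2.** *Let the vertices of $G$ be partitioned into a clique $Q$ and an independent set $X$, where every vertex of $X$ has degree $5$. For distinct $x,y\in Q$,*

$$\kappa_G(x,y)=|Q|-1+|N(x)\cap N(y)\cap X|.$$

*Every pair with at least one member in $X$ has connectivity $5$.*

*Proof.* For $x,y\in Q$, take the edge $xy$ and all paths of length two. Their number is as stated. It cannot be exceeded, because every $x$–$y$ path other than the edge has an internal vertex that is a common neighbor of $x$ and $y$: either another vertex of $Q$, or its only internal vertex, which lies in $X$.

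For a pair containing $w\in X$, the degree of $w$ gives the upper bound $5$. If the other vertex is $y\in Q$, each of the five neighbors of $w$ equals $y$ or is adjacent to $y$, which gives five paths. If the other vertex is $w'\in X$, use the common neighbors of $w$ and $w'$, and match their remaining neighbors through edges of the clique. ∎

**Proof of Theorem 1.3.** A realizing graph is a certificate, so the problem is in NP.

For hardness, let $\Gamma$ be an instance of the problem in Theorem 4.1. We may assume that $\Gamma$ has $3m$ edges with $m\ge1$ and that all its degrees are even, since otherwise the answer is immediate. By adding isolated vertices, assume that it has at least five vertices.

**The matrix.** Let $Q=V(\Gamma)\cup\{z,z'\}$ with two new vertices $z,z'$, and put $p=|Q|\ge7$. Let $X$ be a set of $m$ further vertices. Define a symmetric function $\mu$ on pairs from $Q$ by setting, for distinct $u,v\in V(\Gamma)$,

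$$\mu(u,v)=\begin{cases}1&uv\in E(\Gamma),\\0&\text{otherwise},\end{cases}\qquad \mu(u,z)=\mu(u,z')=\frac{\deg_\Gamma(u)}2,\qquad \mu(z,z')=m.$$

Set $M(x,y)=p-1+\mu(x,y)$ for distinct $x,y\in Q$, and set $M(x,y)=5$ for all other pairs.

**From triangles to a realization.** Suppose that $E(\Gamma)$ is partitioned into $m$ triangles, and index them by $X$. Make $Q$ a clique, and join each $w\in X$ to $z$, to $z'$, and to the three vertices of its triangle. Any distinct $x,y\in Q$ then have exactly $\mu(x,y)$ common neighbors in $X$. By Lemma 4.2, this graph realizes $M$.

**From a realization to triangles.** Suppose that $\kappa_G=M$. A *fan* from $w\in X$ is a family of paths that start at $w$, pairwise share only $w$, and each meet $Q$ exactly in their last vertex.

**Claim 4.3.** *No vertex of $X$ has a fan of six paths.*

*Proof.* Suppose $w$ has such a fan. Since $p\ge7$, some $y\in Q$ lies on none of its paths. As $\kappa_G(w,y)=5$, Menger's theorem gives a set $Z$ of five elements separating $w$ from $y$. Each element of $Z$ meets at most one path of the fan. So some path of the fan avoids $Z$; let $x\in Q$ be its last vertex.

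There are at least $p-1\ge6$ internally disjoint $x$–$y$ paths. Since $x,y\notin Z$, each element of $Z$ meets at most one of them, so one of them avoids $Z$. Thus $w$ is connected to $y$ in $G-Z$, a contradiction. ∎

**Claim 4.4.** *The set $Q$ is a clique, the set $X$ is independent, and every vertex of $X$ has exactly five neighbors, two of which are $z$ and $z'$.*

*Proof.* The degree of a vertex is at least its connectivity to any other vertex. Hence

$$\deg_G(u)\ge p-1+\frac{\deg_\Gamma(u)}2\quad(u\in V(\Gamma)),\qquad \deg_G(z),\ \deg_G(z')\ge p-1+m.$$

The last two inequalities force $z$ and $z'$ to be adjacent to all other vertices. Summing all the inequalities gives

$$\sum_{x\in Q}\deg_G(x)\ \ge\ p(p-1)+5m.$$

Edges inside $Q$ contribute at most $p(p-1)$ to this sum. By Claim 4.3, each vertex of $X$ has at most five neighbors in $Q$, so edges between $X$ and $Q$ contribute at most $5m$. Both bounds must be tight. Thus $Q$ is a clique, and each vertex of $X$ has exactly five neighbors in $Q$.

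Finally, suppose that $w,w'\in X$ are adjacent. If $w'$ has a neighbor in $Q$ that is not adjacent to $w$, then $w$ has a fan of six paths, contradicting Claim 4.3. Otherwise $w$ and $w'$ have five common neighbors. Together with the edge $ww'$, these give $\kappa_G(w,w')\ge6$, contradicting $M(w,w')=5$. ∎

By Claim 4.4, each vertex of $X$ has exactly three neighbors in $V(\Gamma)$, and Lemma 4.2 applies to $G$. Comparing it with the definition of $M$, distinct $u,v\in V(\Gamma)$ have exactly $\mu(u,v)$ common neighbors in $X$. So every edge of $\Gamma$ lies in exactly one of these $m$ triples, and no non-edge lies in any. The triples partition $E(\Gamma)$ into triangles. ∎

## 5 Open Problems

Exact recognition is now classified in both settings. Several quantitative questions remain.

- What is the best approximation exponent? Given a realizable matrix, an $(N^2/4)$-realization is easy to find, while finding an $N^{1/10}$-realization is NP-hard.
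- Does the directed problem remain NP-hard when all entries are bounded by an absolute constant? Our matrices have few distinct entries, but those entries grow with $N$.
- If arbitrarily many auxiliary nodes are allowed, is exact realizability in NP? Theorem 1.2 shows that this version is NP-hard, but we have no polynomial bound on the number of auxiliary nodes needed.
- Is vertex-connectivity realization hard to approximate? The proof of Theorem 1.3 relies on exact degree counting and gives no such result.

## References

[AKT20] A. Abboud, R. Krauthgamer, and O. Trabelsi. New algorithms and lower bounds for all-pairs max-flow in undirected graphs. *SODA*, 2020. arXiv:1901.01412.

[BCPR18] A. Bar-Noy, K. Choudhary, D. Peleg, and D. Rawitz. Realizability of graph specifications: characterizations and algorithms. *SIROCCO*, 2018.

[Ben95] A. A. Benczúr. Counterexamples for directed and node capacitated cut-trees. *SIAM J. Comput.* 24, 1995.

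[CHHK14] P. Chalermsook, S. Heydrich, E. Holm, and A. Karrenbauer. Nearly tight approximability results for minimum biclique cover and partition. *ESA*, 2014.

[Chi60] R. T. Chien. Synthesis of a communication net. *IBM J. Res. Dev.* 4, 1960.

[FF71] H. Frank and I. T. Frisch. *Communication, Transmission, and Transportation Networks.* Addison-Wesley, 1971.

[FK98] U. Feige and J. Kilian. Zero knowledge and the chromatic number. *J. Comput. Syst. Sci.* 57, 1998.

[GH61] R. E. Gomory and T. C. Hu. Multi-terminal network flows. *J. SIAM* 9, 1961.

[GrH07] H. Gruber and M. Holzer. Inapproximability of nondeterministic state and transition complexity assuming P ≠ NP. *DLT*, 2007.

[HL07] R. Hassin and A. Levin. Flow trees for vertex-capacitated networks. *Discrete Appl. Math.* 155, 2007.

[Hol81] I. Holyer. The NP-completeness of some edge-partition problems. *SIAM J. Comput.* 10, 1981.

[HS22] T. Hofmann and U. Schwerdtfeger. Edge-connectivity matrices and their spectra. *Linear Algebra Appl.* 640, 2022.

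[Jel63] F. Jelinek. On the maximum number of different entries in the terminal capacity matrix of oriented communication nets. *IEEE Trans. Circuit Theory* 10, 1963.

[Lov75] L. Lovász. On the ratio of optimal integral and fractional covers. *Discrete Math.* 13, 1975.

[May60] W. Mayeda. Terminal and branch capacity matrices of a communication net. *IRE Trans. Circuit Theory* 7, 1960.

[May62] W. Mayeda. On oriented communication nets. *IRE Trans. Circuit Theory* 9, 1962.

[Sim90] H. U. Simon. On approximate solutions for combinatorial optimization problems. *SIAM J. Discrete Math.* 3, 1990.

[TC61] D. T. Tang and R. T. Chien. Analysis and synthesis techniques of oriented communication nets. *IRE Trans. Circuit Theory* 8, 1961.

[Zuc07] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3, 2007.
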